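# Positive Duistermaat–Heckman and character formulas for arbitrary fixed loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knutson wrote the Duistermaat–Heckman measure of a projective scheme with finitely many torus-fixed points as a positive sum of projected simplices, indexed by closure chains of the Białynicki-Birula decomposition. We prove such a formula for arbitrary fixed loci, both for projective schemes and for analytic subspaces of compact Kähler manifolds. The coefficients are the multidegrees of canonical effective cycles on products of fixed components. For reduced projective schemes we lift the formula to an exact positive character formula, valid in every degree. Finally, we show that positivity fails for symplectic six-manifolds in general, but holds for them when the fixed points are isolated.

## 1. Introduction

### 1.1 Previous results

Give the simplex $\Delta_k=\{t\in\mathbb R^{k+1}_{\ge0}:\sum t_i=1\}$ the measure $dt=dt_1\cdots dt_k$, of mass $1/k!$. Let $\operatorname{Spl}(u_0,\dots,u_k)$ be the image of $dt$ under $t\mapsto\sum t_iu_i$.

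Let a torus $T$ act linearly on an $n$-dimensional projective scheme $X$, with $X^T$ **finite**. Knutson [K08, Theorem 1] proved that the Duistermaat–Heckman measure is
$$DH_X=\sum_{\gamma=(f_0,\dots,f_n)}v_\gamma\operatorname{Spl}(\Phi(f_0),\dots,\Phi(f_n)).$$
Here $\gamma$ runs over closure chains of fixed points, $\Phi$ is the moment map, and the $v_\gamma$ are positive integers. His earlier formula [K99] does not need algebraicity, but requires the stable and unstable strata to meet transversely. That condition is restrictive; see [GL] for recent results on it.

Exact positive character formulas of this shape are known in special cases. Littelmann's formula in terms of Lakshmibai–Seshadri paths [Lit] covers Schubert varieties. Chirivì, Fang and Littelmann [CFL] extended the construction to Seshadri stratifications. These are stratifications whose closed strata are smooth in codimension one, and Białynicki-Birula decompositions are in general not of this kind. A $K$-theoretic version based on balanced normal cones [K06] is announced in [K08]. To my knowledge it has not appeared. The idea of using those cones, which I follow in §3.2, is Knutson's.

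### 1.2 Two settings

**(P) Projective.** An algebraic torus $T$ over an algebraically closed field $\Bbbk$ acts on $V=V_1\oplus\dots\oplus V_r$, with distinct weights $\lambda_j$ on the $V_j$. Let $X\subset\mathbb PV$ be an invariant closed subscheme of dimension $n$. Put $\omega=c_1(\mathcal O(1))$, and put $\Phi=\lambda_j$ on $\mathbb PV_j$. Grade the homogeneous coordinate ring $R$ by giving $V_j^*$ degree $1$ and weight $\lambda_j$. Then
$$DH_X=\lim_{m\to\infty}m^{-n}\sum_\lambda\dim R_{m,\lambda}\,\delta_{\lambda/m}.$$

**(K) Kähler.** A compact torus $T$ acts holomorphically on a compact Kähler manifold $(M,\omega)$, with moment map $\Phi$. Let $X\subset M$ be an invariant closed analytic subspace of dimension $n$. Then $DH_X$ is the image under $\Phi$ of the measure $\omega^n/n!$ on the $n$-dimensional components of $X$, counted with multiplicity.

In both settings fix a one-parameter subgroup $S$ with $X^S=X^T$ as sets. In (K), extend it to a holomorphic $\mathbb C^*$-action. Put $p(x)=\lim_{z\to0}S(z)x$. For a connected component $F$ of $X^T$, put $X_F=\{x\in X:p(x)\in F\}$. Following [K08], define
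$$\overline X_\emptyset=X,\qquad \overline X_{F_0,\dots,F_k}=\overline{\overline X_{F_0,\dots,F_{k-1}}\cap X_{F_k}}.$$
A sequence of distinct components is a *closure chain* if this set is nonempty.

### 1.3 Flags and their cycles

Let $B$ be a product of components of $X^T$, possibly the empty product. Let $Y\subset B\times X$ be an irreducible invariant closed subvariety. There is a unique component $F=F(Y)$ such that $Y^\circ=Y\cap(B\times X_F)$ is dense and Zariski open in $Y$ (see the beginnings of §2 and §3). Identify $Y^\circ$ with the graph of $p$ and put
$$\widetilde Y=\overline{\{(b,p(x),x):(b,x)\in Y^\circ\}}\subset B\times F\times X,\qquad \partial Y=\widetilde Y\setminus Y^\circ .$$

Call $Y$ *terminal* if $Y\subset B\times F$. If $Y$ is not terminal, its general point has a one-dimensional $S$-orbit. The limit of this orbit as $z\to\infty$ lies in $\partial Y$, so $\partial Y\neq\emptyset$. The projection to $B\times F$ contracts the orbit, so
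$$\dim\operatorname{im}(\widetilde Y\to B\times F)<\dim Y.\tag{1}$$

We will show that every component $Y'$ of $\partial Y$ has codimension one, and give it a multiplicity $\mu(Y,Y')>0$. In (P) this is the multiplicity of $Y'$ in the exceptional divisor of a blow-up (§3). In (K) it is the residue of an explicit potential (Lemma 2).

A *flag* is a sequence $(Y_0,\dots,Y_k)$ in which $Y_0$ is an irreducible component of $X$, each $Y_{i+1}$ is a component of $\partial Y_i$, and $Y_k$ is terminal. Its *type* is $\gamma=(F_0,\dots,F_k)$, where $F_i=F(Y_i)$. We will see that the $F_i$ are distinct. By induction, the image of $Y_i$ in $X$ lies in $\overline X_{F_0,\dots,F_i}$. Hence $\gamma$ is a closure chain.

Let $\mu(Y_0)$ be the multiplicity of $Y_0$ in $X$. Define an effective $(n-k)$-cycle on $F_0\times\dots\times F_k$ by
$$Z_\gamma=\sum_{\substack{\text{flags of type }\gamma\\ \dim Y_0=n}}\mu(Y_0)\,\mu(Y_0,Y_1)\cdots\mu(Y_{k-1},Y_k)\,[Y_k].$$
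Let $\omega_i$ be the pullback of $\omega$ from the $i$th factor. For $d\in\mathbb N^{k+1}$ with $|d|=\sum d_i=n-k$, put
$$v_{\gamma,d}=\int_{Z_\gamma}\omega_0^{d_0}\cdots\omega_k^{d_k},\qquad P_\gamma(t)=\int_{Z_\gamma}\frac{(\sum t_i\omega_i)^{n-k}}{(n-k)!}=\sum_d v_{\gamma,d}\prod_i\frac{t_i^{d_i}}{d_i!}.$$
The $v_{\gamma,d}$ are nonnegative, because $Z_\gamma$ is effective and each $\omega_i$ is nef. In (P) they are integers.

### 1.4 New results

Write $u^{[c]}$ for the entry $u$ repeated $c$ times.

**Theorem A.** *In both (P) and (K), with no hypothesis on $X^T$,*
$$DH_X=\sum_{\gamma=(F_0,\dots,F_k)}\ \sum_{|d|=n-k}v_{\gamma,d}\,\operatorname{Spl}\bigl(\Phi(F_0)^{[d_0+1]},\dots,\Phi(F_k)^{[d_k+1]}\bigr),$$
*where $\gamma$ runs over closure chains.*

Summing coordinates in blocks of sizes $d_i+1$ sends the measure on $\Delta_n$ to $\prod_i(t_i^{d_i}/d_i!)\,dt$ on $\Delta_k$. So Theorem A is equivalent to
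$$\int g\;dDH_X=\sum_\gamma\int_{\Delta_k}g\Bigl(\sum t_i\Phi(F_i)\Bigr)P_\gamma(t)\,dt\quad\text{for all continuous }g.\tag{2}$$

In (P) with $X^T$ finite, $\widetilde Y=Y$. The flags with $\dim Y_0=n$ are then the maximum-length witnesses of [K08], with the same multiplicities, and Theorem A is Knutson's theorem.

In (P), any Gröbner degeneration gives some positive formula with vertices among the weights of $V$. The point of Theorem A there is that the simplices lie on closure chains and have canonical geometric coefficients. In (K) such degenerations are unavailable, and $M$ need not even deform to a projective manifold [V].

*Example.* Take a smooth quadric $x_-x_+=Q(y_1,\dots,y_n)$, with $n\ge3$ and weights $-1,0,1$ on $x_-,y,x_+$. The fixed components are two points $e_\pm$ and the quadric $F=\{Q=0\}$. Here $Y_1$ is the cone over $F$ with vertex $e_+$. The complement of its open stratum is only a point, so the hyperplane induction of [K08] stops. Passing to $\widetilde Y_1$ blows up that point and gives $Y_2=e_-\times F\times e_+$. Hence $DH_X=2\operatorname{Spl}(-1,0^{[n-1]},1)$.

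The second theorem is exact rather than asymptotic. In (P), number the weights so that $\langle\lambda_j,S\rangle$ is weakly increasing. For a closure chain $\gamma$, let $J(\gamma)$ be the set of $j$ such that some $F_i$ lies in $\mathbb PV_j$. For $a\in\mathbb Q^r$ put $\lambda(a)=\sum a_j\lambda_j$. One may regard $a$ as the path with successive segments $a_1\lambda_1,\dots,a_r\lambda_r$, whose endpoint is $\lambda(a)$.

**Theorem B.** *In (P), let $X$ be reduced. Let $R$ be either its homogeneous coordinate ring or $\bigoplus_{m\ge0}H^0(X,\mathcal O(m))$. A sequence of equivariant flat degenerations, canonical once the weights are numbered, takes $R$ to a reduced finitely generated algebra $R^\infty$ graded by $\frac1q\mathbb N^r$ for some $q$. The numbers $N(a)=\dim R^\infty_a$ have the following properties.*

1. *If $N(a)\ne0$, then $|a|$ is an integer, $\lambda(a)$ is a weight, and $\operatorname{supp}a\subset J(\gamma)$ for some closure chain $\gamma$. For every $m\ge0$,*
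$$\operatorname{ch}R_m=\sum_{|a|=m}N(a)\,e^{\lambda(a)}.$$

2. *The measures $m^{-n}\sum_{|a|=m}N(a)\delta_{a/m}$ converge weakly to $\sum_\gamma P_\gamma\,dt$, where $P_\gamma\,dt$ is placed on the face $J(\gamma)$ of the simplex in $\mathbb R^r$.*

3. *The series $\sum N(a)z^a$ is a finite sum of terms $z^b/\prod_j(1-z_j)^{c_j}$, with $c\in\mathbb N^r$ and $|c|\le n+1$. The denominators with $|c|=n+1$, counted with repetition, are those prescribed by Theorem A: each pair $(\gamma,d)$ accounts for $v_{\gamma,d}$ terms with denominator $\prod_i(1-z_{j_i})^{d_i+1}$, where $F_i\subset\mathbb PV_{j_i}$.*

4. *Suppose $X^T$ is finite. For each nonempty $J\subset\{1,\dots,r\}$ there is a finite, possibly empty, list of lattices $\mathbb Z^J\subset\Lambda_i\subset\frac1q\mathbb Z^J$ such that*
$$N(a)\le\#\{i:a\in\Lambda_i\}\quad\text{whenever }\operatorname{supp}a=J.$$
*Equality holds once all $a_j$, $j\in J$, are large. If $|J|=n+1$, then $\sum_i[\Lambda_i:\mathbb Z^J]=\sum_{J(\gamma)=J}v_{\gamma,0}$.*

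Part 4 gives integrality conditions of Lakshmibai–Seshadri type, and shows that Knutson's coefficients count lattice cosets. The inequality can be strict. For the cuspidal cubic $[1:z^2:z^3]$, the lattice point $(m-\frac13,0,\frac13)$ is missing, because the weight $1$ does not occur.

The last theorem tests the Kähler hypothesis. Call a compact connected Hamiltonian $T$-manifold $M^{2n}$ *simplex-positive* if $DH_M$ is a nonnegative combination of measures $\operatorname{Spl}(u_0,\dots,u_n)$ with all $u_i\in\Phi(M^T)$, repetitions allowed.

**Theorem C.** *(a) There is a six-dimensional Hamiltonian circle manifold that is not simplex-positive. Thus "Kähler" cannot be replaced by "symplectic" in Theorem A.*

*(b) If $\dim M\le6$ and $M^T$ is finite, then $M$ is simplex-positive.*

Part (b) needs no transversality. It covers Tolman's manifold [T], which has no invariant Kähler structure. It does not index the simplices by closure chains, and I do not know whether it holds in dimension $8$ or more.

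## 2. The Kähler case

We use the Białynicki-Birula theorem for compact Kähler manifolds, due to Carrell–Sommese [CS] and Fujiki [Fj]. For each component $G$ of $M^S$, the set $M_G=p^{-1}(G)$ is a locally closed complex submanifold. Its closure is analytic, and $M_G$ is Zariski open in it. The map $p:M_G\to G$ is holomorphic and extends meromorphically to the closure.

Consequently, for $Y$ as in §1.3, the set $Y\cap(B\times M_G)$ is dense and Zariski open in $Y$ for exactly one $G$. It is connected, so $p$ maps it into a single component $F$ of $X^T$, and it equals $Y^\circ$. By the meromorphic extension, $\widetilde Y$ is analytic.

Our conventions are $\iota_\xi\omega=-d\Phi^\xi$ for $\xi\in\mathfrak t$, and $d^cf=-df\circ I$, where $I$ is the complex structure. Thus $dd^c\log|z|=2\pi\delta_0$. Let $\zeta$ generate $\theta\mapsto S(e^{i\theta})$ and put $H=\Phi^\zeta$. Then $\phi_t=S(e^t)$ is the flow of $\nabla H=-I\zeta$, and
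$$\iota_{\nabla H}\,\omega=d^cH.\tag{3}$$
On $M_G$ consider the Kempf–Ness type function
$$\psi(x)=\int_{-\infty}^0\bigl(H(\phi_tx)-H(G)\bigr)\,dt.$$

**Lemma 1.** *The function $\psi$ is smooth and nonnegative, and its sublevel sets are compact. Moreover*
$$dd^c\psi=\omega-p^*\omega,\qquad \iota_\xi d^c\psi=\Phi^\xi-\Phi^\xi\circ p.$$

*Proof.* Near a point of $G$, linearizing coordinates on $M_G$ give $\phi_t(y,w)=(y,(e^{c_lt}w_l)_l)$ with all $c_l>0$. So as $t\to-\infty$, the integrand and all its derivatives decay exponentially, and $\phi_t\to p$ smoothly, locally uniformly on $M_G$. Hence $\psi$ is smooth. It is nonnegative because $H$ increases along the flow.

The flow is holomorphic and commutes with $T$. So (3) gives
$$\tfrac d{dt}\phi_t^*\omega=dd^c(H\circ\phi_t),\qquad \tfrac d{dt}(\Phi^\xi\circ\phi_t)=\iota_\xi d^c(H\circ\phi_t).$$
Integrating over $(-\infty,0]$ proves both identities.

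Take a compact neighbourhood $U$ of $G$ in $M_G$, and $\epsilon>0$ with $H>H(G)+\epsilon$ on the boundary of $U$. Every trajectory in $M_G$ starts inside $U$. Therefore $K=\{x\in M_G:H(x)\le H(G)+\epsilon\}$ lies in $U$ and is compact. If $\psi(x)\le c$ with $c>0$, monotonicity of $H$ forces $\phi_{-c/\epsilon}(x)\in K$. So $\{\psi\le c\}$ is a closed subset of $\phi_{c/\epsilon}(K)$. ∎

Since $K$ is compact, $H\ge H(G)+\epsilon$ on the closed invariant set $\overline{M_G}\setminus M_G$. Hence $H(F_i)$ strictly increases along a flag, and the $F_i$ are distinct.

Now let $Y$ be nonterminal. View $\widetilde Y$ inside a power of $M$, with points $(b,y,x)$. Put $\eta=\omega_x-\omega_y$, and regard $\psi=\psi(x)$ as a function on $Y^\circ$. By Lemma 1, $dd^c\psi=\eta$ on $Y^\circ$, and $\psi\to+\infty$ at $\partial Y$.

**Lemma 2.** *The set $\partial Y$ has pure codimension one, and $d^c\psi$ is integrable against smooth forms on $\widetilde Y$. There are unique numbers $\mu(Y,Y')$, indexed by the components $Y'$ of $\partial Y$, such that*
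$$\int_{\widetilde Y}d^c\psi\wedge d\beta=\int_{\widetilde Y}\eta\wedge\beta-\sum_{Y'}\mu(Y,Y')\int_{Y'}\beta\tag{4}$$
*for every smooth ambient form $\beta$ of degree $2\dim Y-2$. All these numbers are positive.*

*Proof.* Let $u$ be a smooth local ambient potential for $\eta$, and put $h=u-\psi$. Then $h\to-\infty$ at $\partial Y$. The pullback of $h$ to any complex manifold mapping to $Y^\circ$ is pluriharmonic.

Suppose $\partial Y$ has codimension at least two near one of its points. On the normalization of $\widetilde Y$, near a preimage of that point, $-h$ is plurisubharmonic outside an analytic set of codimension at least two. On a normal space, such a function extends plurisubharmonically [GR], and so is locally bounded above. This contradicts $-h\to+\infty$.

Choose a resolution $\pi:\widehat Y\to\widetilde Y$ such that $\pi^{-1}(\partial Y)=\bigcup D_l$ is a simple normal crossing divisor. Extended by $-\infty$, the function $h\circ\pi$ is plurisubharmonic. Its $dd^c$ is a closed positive $(1,1)$-current supported on this divisor, and it does not depend on $u$. By the support theorem [D, III.2.14], it equals $\sum c_l[D_l]$ for constants $c_l\ge0$. Hence, with $z_l$ a local equation of $D_l$,
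$$h\circ\pi=\sum_l\frac{c_l}{2\pi}\log|z_l|+\text{a pluriharmonic function}.$$
Each $c_l$ is positive, since $h\circ\pi\to-\infty$ at a general point of $D_l$.

It follows that $d^c\psi$ is integrable on $\widehat Y$, and that $d[d^c\psi]=\eta-\sum c_l[D_l]$ as currents. Define $\mu$ by $\pi_*\sum c_l[D_l]=\sum\mu(Y,Y')[Y']$. This gives (4). Some $D_l$ maps onto each $Y'$, so $\mu(Y,Y')>0$. Uniqueness holds because the currents $[Y']$ are linearly independent. ∎

Fix $\xi\in\mathfrak t$, acting diagonally on powers of $M$. Put $d_\xi=d+\iota_\xi$ and $\Omega=\omega+\Phi^\xi$, so that $d_\xi\Omega=0$. The integral of an inhomogeneous form means the integral of its component of the relevant degree.

**Lemma 3.** *If $\alpha$ is a smooth even ambient form with $d_\xi\alpha=0$, then*
$$\int_{\widetilde Y}(\Omega_x-\Omega_y)\,\alpha=\sum_{Y'}\mu(Y,Y')\int_{Y'}\alpha .$$

*Proof.* Let $\alpha'$ and $\beta$ be the components of $\alpha$ of degrees $2\dim Y$ and $2\dim Y-2$. Then $d\beta=-\iota_\xi\alpha'$. On the smooth locus of $Y^\circ$, the field $\xi$ is tangent, and $d^c\psi\wedge\alpha'=0$ for degree reasons. Contracting this equation with $\xi$ and using Lemma 1 gives
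$$d^c\psi\wedge d\beta=-(\iota_\xi d^c\psi)\,\alpha'=-(\Phi^\xi_x-\Phi^\xi_y)\,\alpha'.$$
Substitute this into (4). ∎

**Proof of Theorem A in (K).** Consider the entire functions
$$E_k(u_0,\dots,u_k)=\int_{\Delta_k}e^{\sum t_iu_i}\,dt.$$
Integrating out one variable gives the classical divided-difference recursion
$$E_i(u_0,\dots,u_{i-1},u)=E_i(u_0,\dots,u_i)+(u-u_i)\,E_{i+1}(u_0,\dots,u_i,u).\tag{5}$$
We may substitute even forms for the variables. If these forms are $d_\xi$-closed, so is the result.

For a member $Y_i\subset F_0\times\dots\times F_{i-1}\times X$ of a flag, put
$$\mathcal I(Y_i)=\int_{Y_i}E_i(\Omega_0,\dots,\Omega_{i-1},\Omega_x).$$
Suppose $Y_i$ is not terminal. Compute this integral on the bimeromorphic model $\widetilde Y_i$, and apply (5) with $u_i=\Omega_y$. The first term is pulled back by $\widetilde Y_i\to F_0\times\dots\times F_i$, so its integral vanishes by (1). Lemma 3 evaluates the second term:
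$$\mathcal I(Y_i)=\sum_{Y_{i+1}}\mu(Y_i,Y_{i+1})\,\mathcal I(Y_{i+1}).$$

Suppose instead that $Y_k$ is terminal, of dimension $n-k$. On it, $\Omega_i=\omega_i+\Phi^\xi(F_i)$ for every $i\le k$. Hence
$$\mathcal I(Y_k)=\int_{\Delta_k}e^{\sum t_i\Phi^\xi(F_i)}\int_{Y_k}\frac{(\sum t_i\omega_i)^{n-k}}{(n-k)!}\;dt.$$

Finally, $\int e^{\langle\cdot,\xi\rangle}dDH_X=\sum_{\dim Y_0=n}\mu(Y_0)\,\mathcal I(Y_0)$. Iterating the recursion proves (2) for $g=e^{\langle\cdot,\xi\rangle}$. A compactly supported measure is determined by its Laplace transform, so (2) holds for all $g$. ∎

## 3. The projective case

Write $w=\sum w_j$ for vectors in $V$. If $[w]\in X$, then $p([w])$ is the class of the lowest $S$-weight component of $w$. This point is $T$-fixed, so it equals $[w_j]$ for the least $j$ with $w_j\ne0$.

Given $Y$ as in §1.3, let $j=j(Y)$ be the least index such that $w_j$ is not identically zero on the last factor of $Y$. Then $Y^\circ=\{w_j\neq0\}$, and $\widetilde Y$ is the blow-up of $Y$ along the subscheme $\{w_j=0\}$. Its exceptional Cartier divisor $E$ has support $\partial Y$. We define the positive integers $\mu(Y,Y')$ by
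$$[E]=\sum\mu(Y,Y')[Y'].$$
Along a flag the indices $j_i=j(Y_i)$ strictly increase, so the $F_i$ are distinct.

### 3.1 Degenerating the cycle

Let $A=\operatorname{Sym}V^*$, and let $I_j\subset A$ be the ideal generated by $V_j^*$. Let $\theta_j$ be the one-parameter group that scales $V_j$ and fixes the other summands.

For an irreducible cone $C\subset V$, let $\mathcal C\subset V\times\mathbb A^1$ be the closure of $\{(\theta_j(\tau^{-1})w,\tau):w\in C,\ \tau\ne0\}$. Its fibre at $0$ is the normal cone
$$\sigma_jC=\operatorname{Spec}\operatorname{gr}_{I_j}\mathcal O(C)\subset V,$$
which has pure dimension $\dim C$. If $C$ is $\theta_j$-invariant, then $\sigma_jC=C$. Extend $[C]\mapsto[\sigma_jC]$ linearly to cycles.

A point of a flag member $Y_i$ is a tuple of $i+1$ lines, lying in $V_{j_0},\dots,V_{j_{i-1}}$ and $\bigoplus_{l\ge j_i}V_l$ respectively. Let $C(Y_i)\subset V$ be the union, over the points of $Y_i$, of the direct sums of these lines. It is closed and irreducible, of dimension $\dim Y_i+i+1=\dim Y_0+1$.

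**Lemma 4.** *If $Y=Y_i$ is not terminal and $j=j(Y)$, then*
$$[\sigma_jC(Y)]=\sum_{Y'}\mu(Y,Y')\,[C(Y')].$$

*Proof.* Put $C=C(Y)$. Let $\operatorname{Bl}C\subset\mathbb PV_j\times V$ be its blow-up along $I_j$, with exceptional divisor $E_C$.

Let $\mathcal L\to\widetilde Y$ be the total space of the direct sum of the $i+1$ tautological line bundles pulled back from $Y$. Define a proper map
$$f:\mathcal L\to\operatorname{Bl}C,\qquad (b,y,x;u_0,\dots,u_i)\mapsto(y,\ u_0+\dots+u_i).$$
It is an isomorphism over the open set where all $u_l\neq0$, because there the lines can be recovered from the sum.

The $V_j$-component of the sum is that of $u_i$. Hence, as Cartier divisors,
$$f^*E_C=\mathcal L|_E+\{u_i=0\}.$$
By (1), the image of $\{u_i=0\}$ has dimension at most $\dim Y-1+i=\dim C-2$. The projection formula therefore gives
$$[E_C]=\sum\mu(Y,Y')\,[f(\mathcal L|_{Y'})].$$

Now $\sigma_jC\setminus\{w_j=0\}$ is a $\mathbb G_m$-bundle over $E_C$. The part over $f(\mathcal L|_{Y'})$ is a dense open subset of $C(Y')$. The omitted set $\sigma_jC\cap\{w_j=0\}=C\cap\{w_j=0\}$ has dimension less than $\dim C$, so it contains no component of $\sigma_jC$. ∎

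The cone $C(Y_i)$ is $\theta_j$-invariant for $j_{i-1}<j<j_i$, where $j_{-1}=0$. It is invariant under every $\theta_j$ if $Y_i$ is terminal. Iterating Lemma 4 therefore gives, for every component $Y_0$ of $X$,
$$\sigma_r\cdots\sigma_1[C(Y_0)]=\sum_{\text{flags starting at }Y_0}\mu(Y_0,Y_1)\cdots\mu(Y_{k-1},Y_k)\,[C(Y_k)].\tag{6}$$

### 3.2 Degenerating the ring without nilpotents

The next lemma is a form of the balanced normal cone of [K06], which rests on work of Samuel, Rees and Nagata. We include a proof. For a finite $A$-module $Q$ of dimension $n+1$, let $[Q]$ denote its $(n+1)$-dimensional cycle in $V$.

**Lemma 5.** *Let $Q$ be a reduced finite $A$-algebra of dimension $n+1$. Suppose $Q$ is graded by a lattice $\Gamma$, refining a degree grading in which $V^*$ has degree one, and that each $V_l^*$ is homogeneous. Fix $j$. Then $Q$ has a canonical filtration whose associated graded algebra $Q'$ satisfies the following.*

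1. *$Q'$ is a reduced finite $A$-algebra, and a flat degeneration of $Q$.*
2. *$Q'$ is graded by $\Gamma\times\frac1q\mathbb N$ for some $q$, and has the same $\Gamma$-graded dimensions as $Q$. The new degree of $V_l^*$ is $\delta_{jl}$.*
3. *$\operatorname{Supp}Q'$ is the union of the $\sigma_jC$ over the components $C$ of $\operatorname{Supp}Q$, and $[Q']=\sigma_j[Q]$.*

*Proof.* Map $A[\tau]\to Q[\tau^{\pm1}]$ by $x\mapsto\tau^{-\delta_{jl}}x$ for $x\in V_l^*$, and let $D$ be the image. Then $Q[\tau^{\pm1}]$ is finite over $D[\tau^{-1}]$.

Let $\overline D$ be the integral closure of $D$ in the total fraction ring of $Q[\tau^{\pm1}]$. By finiteness of normalization, $\overline D$ is finite over $D$ and is a finite product of normal domains. Also $Q\subset\overline D[\tau^{-1}]$. Let $\nu_1,\dots,\nu_s$ be the discrete valuations of the height-one primes of $\overline D$ containing $\tau$, and put
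$$\nu(f)=\min_l\ \nu_l(f)/\nu_l(\tau)\qquad(f\in Q).$$

An element of $\overline D[\tau^{-1}]$ lies in $\overline D$ exactly when all $\nu_l$ are nonnegative on it. Applying this to powers, we find that for rational $c$,
$$\tau^{-c}f\text{ is integral over }D\iff\nu(f)\ge c.$$
In particular $\nu\ge0$ on $Q$. Moreover $\nu(f^m)=m\nu(f)$, and the finite values of $\nu$ lie in $\frac1q\mathbb Z$, where $q=\prod_l\nu_l(\tau)$.

The spaces $\mathcal F^c=\{f:\nu(f)\ge c\}$ form a multiplicative filtration. They are $\Gamma$-graded, because the torus with character lattice $\Gamma$ preserves $D$. Put $\tau'=\tau^{1/q}$ and
$$\mathcal Q=\bigoplus_{c\in\frac1q\mathbb Z}\mathcal F^c\tau^{-c}\subset Q[\tau'^{\pm1}],\qquad Q'=\mathcal Q/\tau'\mathcal Q=\bigoplus_c\mathcal F^c/\mathcal F^{c+1/q}.$$
The ring $\mathcal Q$ is integral over $D$, hence finite over $D$, again by finiteness of normalization. Thus $Q'$ is finite over $A$, and in each degree $\mathcal F^c=0$ for large $c$. The identity $\nu(f^m)=m\nu(f)$ shows that $Q'$ has no nonzero homogeneous nilpotents, so it is reduced. The ring $\mathcal Q$ is torsion-free, hence flat, over $\Bbbk[\tau']$. This proves 1 and 2.

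The components of $\operatorname{Supp}\mathcal Q\subset V\times\mathbb A^1_{\tau'}$ are the base changes, along $\tau=\tau'^q$, of the families $\mathcal C$ of §3.1. These base changes are integral, since they are flat over $\mathbb A^1$ and isomorphic to $C\times\mathbb G_m$ away from $0$. Their special fibres are the $\sigma_jC$. The generic length of $\mathcal Q$ along each one equals that of $Q$ along $C$. Cutting by the nonzerodivisor $\tau'$ gives 3, by the length formula [Fu, Lemma A.2.7]. ∎

### 3.3 Proof of Theorem B

Apply Lemma 5 to $R$ for $j=1,\dots,r$ in turn, and call the result $R^\infty$. It is reduced and finite over $A$. It is graded by triples $(m,\lambda,a)$ with $a\in\frac1q\mathbb N^r$, for a common denominator $q$. It has the same $(m,\lambda)$-graded dimensions as $R$. The space $V_j^*$ has degree $(1,\lambda_j,\epsilon_j)$, where $\epsilon_j$ is the $j$th unit vector. By (6),
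$$\operatorname{Supp}R^\infty=\bigcup_{\text{flags}}C(Y_k),\qquad [R^\infty]=\sum_\gamma C(Z_\gamma),\tag{7}$$
where $C(\cdot)$ is extended linearly to cycles.

**Part 1.** Let $f\neq0$ be homogeneous of degree $(m,\lambda,a)$. Since $R^\infty$ is reduced, $f$ is nonzero at some closed point $\mathfrak z$. Let $w\in V$ be the image of $\mathfrak z$.

Take an integral equation $f^s+c_1f^{s-1}+\dots+c_s=0$ in which $c_l\in A$ has degree $l\cdot(m,\lambda,a)$. Some $c_l(w)$ is nonzero. So some monomial of degree $l\cdot(m,\lambda,a)$ is nonzero at $w$. Every monomial has a degree of the form $(|b|,\lambda(b),b)$. Therefore
$$m=|a|,\qquad\lambda=\lambda(a),\qquad w_j\ne0\ \text{ for all }j\in\operatorname{supp}a.\tag{8}$$
By (7), $w\in C(Y_k)$ for some flag. If $\gamma$ is its type, then $\operatorname{supp}a\subset J(\gamma)$. By (8), the grading by $a$ determines the other two gradings, and the character formula follows.

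**Part 2.** The $A$-module $R^\infty$ has a finite graded filtration whose quotients are shifts of rings $A/\mathfrak p$, with $\mathfrak p$ a multihomogeneous prime. The shifts have integral total degree and do not affect the limit. Quotients of dimension at most $n$ contribute $o(m^n)$ in degree $m$. By (7), the remaining quotients are the multihomogeneous coordinate rings of the components $Z\subset\prod_{i=0}^k\mathbb PV_{j_i}$ of the $Z_\gamma$, with the right multiplicities.

For such a $Z$, the Hilbert function in multidegree $b$ is a polynomial once all $b_i\ge b^0$. Its leading part is $\int_Z(\sum b_i\omega_i)^{n-k}/(n-k)!$. The multidegrees with $b_i<b^0$ make up the quotient by $I_{j_i}^{b^0}$. That quotient has dimension at most $n$, so it is negligible. The rest is a Riemann sum of mesh $1/m$ on $\Delta_k$. Summing over the components of $Z_\gamma$, the limit is $P_\gamma\,dt$.

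**Part 3.** We first show that the Hilbert series of any finite multigraded $A$-module is a finite sum of terms $z^b/\prod_j(1-z_j)^{c_j}$. By a prime filtration it suffices to treat $A/\mathfrak p\neq\Bbbk$. Choose $j$ and $x\in V_j^*\setminus\mathfrak p$. Then
$$\operatorname{Hilb}(A/\mathfrak p)=\operatorname{Hilb}\bigl(A/(\mathfrak p,x)\bigr)/(1-z_j),$$
and we conclude by induction on dimension.

Apply this to $R^\infty$. There is no cancellation, so the growth rate forces $|c|\le n+1$. A term with $|c|\le n$ contributes nothing to the limit in part 2. A term with $|c|=n+1$ contributes the measure $\prod_{c_j>0}\bigl(t_j^{c_j-1}/(c_j-1)!\bigr)\,dt$ on the face $\operatorname{supp}c$. These measures are linearly independent for distinct $c$. Comparing with the expansion of $P_\gamma$ gives the stated count.

**Part 4.** Put $R_J=\bigoplus_{\operatorname{supp}a\subset J}R^\infty_a$. This is both a subring and a quotient of $R^\infty$.

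For $j\in J$, choose $x_j\in V_j^*$ that is nonzero on each of the finitely many lines in $X\cap\mathbb PV_j$. By (7), on $\operatorname{Supp}R^\infty$ we have $x_j(w)=0$ if and only if $w_j=0$. So the $x_j$ have only the origin as a common zero on $\operatorname{Supp}R_J$. By graded Nakayama, $R_J$ is finite over $\Bbbk[x_j:j\in J]$.

Put $x=\prod_{j\in J}x_j$ and $L=R_J[x^{-1}]$. This ring is reduced and $\frac1q\mathbb Z^J$-graded. It is finite over $\Bbbk[x_j^{\pm1}]$, so its graded pieces are finite-dimensional. Hence $L_0\cong\Bbbk^s$ for some $s\ge0$, and $L=\prod_iL^{(i)}$ with $L^{(i)}_0=\Bbbk$.

If $0\ne f\in L^{(i)}_a$, then $f^q\prod_j x_j^{-qa_j}$ is a nonzero scalar in $L^{(i)}$, so $f$ is a unit there. Thus the degrees occurring in $L^{(i)}$ form a lattice $\Lambda_i\supset\mathbb Z^J$, and each occurs with dimension one. So $\dim L_a=\#\{i:a\in\Lambda_i\}$.

Suppose $\operatorname{supp}a=J$. By (8), a nonzero element of $R_a^\infty$ is nonzero at a point where $x\ne0$. So $R^\infty_a\to L_a$ is injective. For surjectivity, choose a representative $b$ of each of the finitely many cosets of $\mathbb Z^J$, and clear the denominators in a basis of $L_b$. This shows that $R_a^\infty\to L_a$ is onto once all $a_j$ are large.

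Finally, let $|J|=n+1$. Flags have at most $n+1$ members, so no degree of $R^\infty$ has support properly containing $J$. Every $a\in\Lambda_i$ has $|a|\in\mathbb Z$. Counting lattice points shows that the limit in part 2 has density $\sum_i[\Lambda_i:\mathbb Z^J]$ on the open face $J$. By part 2, this density is $\sum_{J(\gamma)=J}v_{\gamma,0}$. ∎

**Proof of Theorem A in (P).** If $X$ is reduced, push Theorem B(2) forward by $a\mapsto\lambda(a)$ and use B(1). This gives (2). In general, a graded prime filtration of the coordinate ring gives $DH_X=\sum_{\dim Y_0=n}\mu(Y_0)\,DH_{Y_0}$. The right side of (2) is additive in the same way, by the definition of $Z_\gamma$. ∎

## 4. Symplectic manifolds: proof of Theorem C

### Part (a)

We use the construction by which Karshon [Ka] disproved log-concavity. On $\mathbb R^4/\mathbb Z^4$ take
$$\alpha=dx_1\wedge dx_2+dx_3\wedge dx_4,\qquad\beta=dx_1\wedge dx_3+dx_4\wedge dx_2.$$
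Then $\alpha^2=\beta^2\ne0$ and $\alpha\wedge\beta=0$. Let $W$ be a circle bundle with a connection form $\vartheta$ such that $d\vartheta=2\pi\beta$. The form $2\pi\alpha+d(t\vartheta)$ on $W\times\mathbb R$ is symplectic, with moment map $t$.

Symplectic cutting at $t=\pm2$ gives a compact six-manifold with $\Phi(M^T)=\{\pm2\}$. Its Duistermaat–Heckman density on $[-2,2]$ is a positive multiple of
$$1+t^2=\tfrac5{16}(2-t)^2-\tfrac38(2-t)(2+t)+\tfrac5{16}(2+t)^2 .$$
Apart from two Dirac masses, the measures $\operatorname{Spl}(\pm2,\pm2,\pm2,\pm2)$ have densities that are positive multiples of $(2-t)^2$, $(2-t)(2+t)$ and $(2+t)^2$. These are linearly independent, and the middle coefficient above is negative. ∎

### Part (b)

We may assume that the action is effective and that $1\le\dim T\le n\le3$. Put $\mathcal A=\Phi(M^T)$. Then $DH_M=\rho\,dx$, where $\rho$ is piecewise polynomial of degree at most $n-\dim T$ and is positive in the interior of $\Pi=\Phi(M)=\operatorname{conv}\mathcal A$.

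We use two known log-concavity theorems. The function $\rho$ is log-concave if $n-\dim T=1$ [CK]. It is also log-concave for circle actions on six-manifolds with no four-dimensional fixed component [Lin].

**The case $\dim T=n$.** The density $\rho$ is constant on $\Pi$. Triangulate $\Pi$ using its vertices.

**The case $\dim T=1<n$.** Let $a<b$ be consecutive points of $\mathcal A$. On $[a,b]$, the function $\rho$ is a polynomial, and $(t-a)^i(b-t)^{n-1-i}dt$ is a positive multiple of $\operatorname{Spl}(a^{[n-i]},b^{[i+1]})$. So it suffices to write $\rho$ as a sum of products of $n-1$ affine functions that are nonnegative on $[a,b]$.

This is immediate if $\rho$ has no nonreal root. Otherwise $n=3$ and $\rho=c(t-u)^2+c'$ with $c,c'>0$. Then $\log\rho$ is strictly convex near $u$. Log-concavity forces $u\notin(a,b)$, and both summands have the required form.

**The case $\dim T=2$, $n=3$.** Here $\rho$ is log-concave and piecewise affine on $\Pi$. Hence it is concave, and we take it to be continuous on $\Pi$.

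The Guillemin–Lerman–Sternberg formula [GLS] gives $\rho(x)=\sum_{f\in M^T}\rho_f(x-\Phi(f))$ almost everywhere on $\mathbb R^2$, where each $\rho_f$ is linear on the cones of a finite fan. Consider a line $\ell$, and the difference of the two affine functions representing $\rho$ on its two sides. By this formula, the difference is the same affine function at all general points of a component of $\ell\setminus\mathcal A$. It vanishes on the unbounded components. This has two consequences.

- The creases of $\rho$ are segments joining points of $\mathcal A$, each carrying a constant jump. They may cross one another.
- On $\partial\Pi$, the function $\rho$ is affine between consecutive points of $\mathcal A$.

Translate so that $0$ is a vertex of $\Pi$. Put $g=\rho-x\cdot\nabla\rho$ on $\Pi$, and $g=0$ outside. On each affine piece of $\rho$, the function $g$ is constant, equal to the value of that affine function at $0$. So $g$ does not jump across interior creases collinear with $0$. Across any other interior crease $e$, it increases by a constant $w_e>0$ as one moves away from $0$, by concavity.

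Orient the creases of the second kind counterclockwise around $0$. They form a weighted directed graph on $\mathcal A$, in which crossings outside $\mathcal A$ are not vertices. The graph is acyclic, since the angle seen from $0$ increases along each edge.

At an interior point of $\mathcal A$, the total incoming weight equals the total outgoing weight. Indeed, both equal the increase of $g$ when one passes the point while moving away from $0$, on one side or the other. So the weighted graph is a positive combination $\sum w_\pi\pi$ of directed paths, each meeting $\partial\Pi$ exactly in its two endpoints.

Each path $\pi$ is simple and cuts $\Pi$ into two simple polygons with vertices in $\mathcal A$. Let $\Pi_\pi$ be the one not containing $0$. Comparing jumps, and then values near $0$, gives
$$g=\rho(0)\,\mathbf 1_\Pi+\sum_\pi w_\pi\mathbf 1_{\Pi_\pi}.$$
A simple polygon can be triangulated without new vertices. So $g\,dx$ is a nonnegative combination of measures $\operatorname{Spl}(a,b,c)$ with $a,b,c\in\mathcal A$ not collinear.

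For $x\in\Pi\setminus\{0\}$, let $s(x)$ be the least $s>0$ with $x/s\in\Pi$. Since $\frac d{ds}\bigl(s\rho(x/s)\bigr)=g(x/s)$ for $s>s(x)$, we have almost everywhere
$$\rho(x)=\int_0^1g(x/s)\,ds+s(x)\,\rho\bigl(x/s(x)\bigr).$$
The operator $g\mapsto\int_0^1g(\cdot/s)\,ds$ sends the density of $\operatorname{Spl}(a,b,c)$ to that of $\operatorname{Spl}(0,a,b,c)$. So the first term has the required form.

For the second term, note that $\Pi$ is tiled by the triangles $(0,a,b)$, where $a,b$ are consecutive points of $\mathcal A$ on a side of $\Pi$ not containing $0$. On such a triangle the second term is linear, with values $0,\rho(a),\rho(b)$ at the vertices. It is therefore a nonnegative combination of the densities of $\operatorname{Spl}(0,a,a,b)$ and $\operatorname{Spl}(0,a,b,b)$. ∎
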